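\documentclass[11pt]{article}

\usepackage{amsfonts,amsmath}
\usepackage{latexsym}

\title{A short proof of the stability of the Logarithmic Brunn-Minkowski inequality under hyperplane symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\proof}{\noindent{\it Proof: }}
\newcommand{\proofbox}{\mbox{ $\Box$}\\}
\newcommand{\R}{\mathbb{R}}

\newtheorem{lemma}{LEMMA}[section]
\newtheorem{theo}[lemma]{THEOREM}
\newtheorem{prop}[lemma]{PROPOSITION}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the stability theorem of B\"or\"oczky and De for the Logarithmic Brunn-Minkowski inequality under $n$ independent reflection symmetries. It needs neither a stability version of the Pr\'ekopa-Leindler inequality nor the classification of Coxeter groups. The exponent improves from $\frac1{95n}$ to $\frac1{3n+3}$, and the constant becomes polynomial in $n$.
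\end{abstract}

\noindent{\it MSC} 52A40

\section{Introduction}

Let $V$ denote volume in $\R^n$, $n\geq 2$. A convex body is a compact convex set with non-empty interior, and $h_K$ and $S_K$ stand for the support function and the surface area measure of $K$. According to the Brunn-Minkowski inequality, non-empty compact convex sets $K,C\subset\R^n$ satisfy
\begin{equation}
\label{BM}
V((1-\lambda)K+\lambda C)^{\frac1n}\geq (1-\lambda)V(K)^{\frac1n}+\lambda V(C)^{\frac1n}
\end{equation}
for $\lambda\in(0,1)$. For convex bodies, this leads to Minkowski's inequality
\begin{equation}
\label{Mink}
\frac1n\int_{S^{n-1}}h_C\,dS_K\geq V(K)^{\frac{n-1}n}V(C)^{\frac1n}
\end{equation}
(see Gardner \cite{Gar02} and Schneider \cite{Sch14}). Convex bodies that come close to equality in \eqref{BM} are close to being homothetic. Diskant \cite{Dis73} and Groemer \cite{Gro88} quantified this in the Hausdorff metric, and Figalli, Maggi, Pratelli \cite{FMP09} did so for the volume of the symmetric difference.

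If the origin $o$ is interior to $K$ and $C$, then their $L_0$ sum is
$$
(1-\lambda)\cdot K+_0\lambda\cdot C=\{x\in\R^n:\,\langle x,u\rangle\leq h_K(u)^{1-\lambda}h_C(u)^\lambda\;\;\forall u\in\R^n\},
$$
an operation that commutes with invertible linear maps. The cone volume measure of $K$ is given by $dV_K=\frac1n\,h_K\,dS_K$. B\"or\"oczky, Lutwak, Yang, Zhang \cite{BLYZ12} conjectured that $o$-symmetric convex bodies satisfy the Logarithmic Brunn-Minkowski and Logarithmic Minkowski inequalities
\begin{eqnarray}
\label{logBM}
V((1-\lambda)\cdot K+_0\lambda\cdot C)&\geq& V(K)^{1-\lambda}V(C)^\lambda,\\
\label{logM}
\int_{S^{n-1}}\log\frac{h_C}{h_K}\,\frac{dV_K}{V(K)}&\geq&\frac1n\log\frac{V(C)}{V(K)},
\end{eqnarray}
and they settled the planar case. Saroglou \cite{Sar15} treated unconditional bodies, building on work of Uhrin \cite{Uhr94}, Bollob\'as, Leader \cite{BoL95} and Cordero-Erausquin, Fradelizi, Maurey \cite{CFM04} on the coordinatewise product. Recent preprints present proofs for all $o$-symmetric bodies (OpenAI \cite{OAI26}) and, with the equality cases, for all centered bodies (Liu, Sun, Xiong \cite{LSX26}). These two results are not used here.

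A linear reflection is a linear map of determinant $-1$ that fixes a linear hyperplane pointwise. We call $n$ such maps {\it independent} if $o$ is their only common fixed point. A convex body invariant under them has its centroid at $o$.

\begin{theo}[B\"or\"oczky, Kalantzopoulos \cite{BoK22}]
\label{BK}
Inequalities \eqref{logBM} and \eqref{logM} hold for convex bodies $K,C\subset\R^n$ that are invariant under the same $n$ independent linear reflections. Equality occurs precisely when $K$ is a direct sum of invariant compact convex sets and $C$ is obtained by dilating each summand.
\end{theo}

B\"or\"oczky, De \cite[Theorem~1.4]{BoD24} established the stability of this result. Our purpose is to give a simpler proof of their theorem, in the following stronger form.

\begin{theo}
\label{main}
Let $\tau\in(0,\frac12]$, $\lambda\in[\tau,1-\tau]$ and $\varepsilon>0$. Suppose that the convex bodies $K,C\subset\R^n$ are invariant under independent linear reflections $A_1,\ldots,A_n$, and that
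$$
V((1-\lambda)\cdot K+_0\lambda\cdot C)\leq(1+\varepsilon)V(K)^{1-\lambda}V(C)^\lambda.
$$
Then there are $m\geq1$, numbers $\theta_1,\ldots,\theta_m>0$, and compact convex sets $K_1,\ldots,K_m$ invariant under $A_1,\ldots,A_n$, with $\dim K_k\geq 1$ and $\sum_{k=1}^m\dim K_k=n$, such that
\begin{eqnarray*}
K_1+\ldots+K_m\subset&K&\subset(1+\omega)(K_1+\ldots+K_m),\\
\theta_1K_1+\ldots+\theta_mK_m\subset&C&\subset(1+\omega)(\theta_1K_1+\ldots+\theta_mK_m),
\end{eqnarray*}
where $\omega=32n^4\min\{1,\varepsilon/\tau\}^{\frac1{3n+3}}$.
\end{theo}

The error term in \cite{BoD24} is $c^n(\varepsilon/\tau)^{\frac1{95n}}$ for an absolute constant $c$. Since $\omega\leq 32^n(\varepsilon/\tau)^{\frac1{95n}}$ for every $\varepsilon>0$, Theorem~\ref{main} contains that result (for $n=1$, both statements are trivial). An example in \cite{BoD24} shows that the exponent cannot exceed $\frac1n$, and we do not claim that ours is optimal. We also recover \cite[Theorem~1.5]{BoD24}, with the same improvement.

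\begin{theo}
\label{mainM}
Let $\varepsilon>0$. If the convex bodies $K,C\subset\R^n$ are invariant under independent linear reflections $A_1,\ldots,A_n$, and
$$
\int_{S^{n-1}}\log\frac{h_C}{h_K}\,\frac{dV_K}{V(K)}\leq\frac1n\log\frac{V(C)}{V(K)}+\varepsilon,
$$
then the conclusion of Theorem~\ref{main} holds with $\omega=64n^4\min\{1,\varepsilon\}^{\frac1{3n+3}}$.
\end{theo}

We keep the plan of \cite{BoD24}, which goes back to the treatment of equality in \cite{Sar15} and \cite{BoK22}. In the unconditional case, one finds a diagonal map that nearly carries $K$ to $C$, and then splits $K$ according to the gaps between its eigenvalues. The general case is reduced to this one through a Weyl chamber. The passage to $\lambda=\frac12$ and the use of John's theorem for large $\varepsilon$ also come from \cite{BoD24}. Each of the three main steps, however, gets a new and shorter argument.

\begin{itemize}
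\item In \cite{BoD24}, the diagonal map is supplied by the stability of the Pr\'ekopa-Leindler inequality in $\R^n$, proved in \cite{BoD21}. This remains a substantial theorem even after the improvements by Figalli, van Hintum, Tiba \cite{FHT25} and Machado, Ramos \cite{MaR26}. We write the map down explicitly and compare one-dimensional marginals. This adapts to logarithmic coordinates the Kneser-S\"uss proof of the equality case of \eqref{BM} (see \cite[Section~7.1]{Sch14}), which Groemer \cite{Gro88} made quantitative. See Ball, B\"or\"oczky \cite{BaB10} for a related use of transport on the line.
\item The splitting is obtained in \cite{BoD24} by a long analysis of normals and inscribed balls. We get it by expanding a product of two sums.
\item The invariance of the summands rests in \cite{BoD24} on a case-by-case estimate for the irreducible finite Coxeter groups. We get it by reflecting one point.
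\end{itemize}

Besides \eqref{BM} and \eqref{Mink}, we rely only on the Pr\'ekopa-Leindler inequality, John's theorem, textbook facts on finite reflection groups, and a theorem of Eaton, Perlman \cite{EaP77} on infinite ones. Each is stated where it is needed.

Section~\ref{secuncond} formulates the unconditional case, which is proved in Sections~\ref{secproduct}--\ref{secproofuncond}. Section~\ref{secgroups} deals with reflection groups. Theorems~\ref{main} and \ref{mainM} are deduced in Sections~\ref{secmain} and \ref{secmainM}.

\section{The unconditional case}
\label{secuncond}

It is convenient to keep only the part of an unconditional body that lies in $\R^n_{\geq0}$. Inequalities between vectors are meant coordinatewise. A {\it convex corner} is a convex body $K\subset\R^n_{\geq0}$ such that $x\in K$ and $o\leq y\leq x$ imply $y\in K$. For convex corners $K$ and $C$, the role of the $L_0$ sum is played by the convex corner
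$$
Z_\lambda(K,C)=\{x\in\R^n_{\geq0}:\,\langle x,u\rangle\leq h_K(u)^{1-\lambda}h_C(u)^\lambda\;\;\forall u\in\R^n_{\geq0}\}.
$$
Let $e_1,\ldots,e_n$ be the standard basis, and let $L_J={\rm lin}\{e_i:\,i\in J\}$ for $J\subset\{1,\ldots,n\}$. The symbol $\oplus$ denotes a Minkowski sum of sets lying in mutually orthogonal subspaces.

\begin{theo}
\label{corner}
Let $\tau\in(0,\frac12]$, $\lambda\in[\tau,1-\tau]$ and $\varepsilon>0$, and suppose that
$\eta=8n(\varepsilon/\tau)^{\frac1{3n+3}}$ is at most $\frac14$. If the convex corners $K$ and $C$ satisfy
$$
V(Z_\lambda(K,C))\leq(1+\varepsilon)V(K)^{1-\lambda}V(C)^\lambda,
$$
then there are a partition of $\{1,\ldots,n\}$ into non-empty sets $J_1,\ldots,J_m$ and numbers $\theta_1,\ldots,\theta_m>0$ such that
\begin{eqnarray}
\label{cornerK}
(1-\eta)\bigoplus_{k=1}^m(K\cap L_{J_k})\subset&K&\subset\bigoplus_{k=1}^m(K\cap L_{J_k}),\\
\label{cornerC}
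\bigoplus_{k=1}^m\theta_k(K\cap L_{J_k})\subset&C&\subset e^{2n\eta}\bigoplus_{k=1}^m\theta_k(K\cap L_{J_k}).
\end{eqnarray}
\end{theo}

\section{Logarithmic coordinates}
\label{secproduct}

We use the following form of the Pr\'ekopa-Leindler inequality (see \cite{Gar02}).

\begin{theo}[Pr\'ekopa, Leindler]
\label{PL}
Let $\lambda\in(0,1)$. If the measurable functions $f,g,h:\R^d\to[0,\infty)$ satisfy $h((1-\lambda)x+\lambda y)\geq f(x)^{1-\lambda}g(y)^\lambda$ for all $x,y\in\R^d$, then
$\int h\geq\left(\int f\right)^{1-\lambda}\left(\int g\right)^\lambda$.
\end{theo}

For a convex corner $M$, let
$$
\log M=\{z\in\R^n:\,(e^{z_1},\ldots,e^{z_n})\in M\},
\mbox{ \ so that \ }V(M)=\int_{\log M}e^{z_1+\ldots+z_n}\,dz.
$$
This set is closed, and it is convex by the AM-GM inequality. If $x\in K$, $y\in C$ and $u\geq o$, then H\"older's inequality gives
$\sum_ix_i^{1-\lambda}y_i^\lambda u_i\leq\langle x,u\rangle^{1-\lambda}\langle y,u\rangle^\lambda$. Therefore
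\begin{equation}
\label{holder}
(1-\lambda)\log K+\lambda\log C\subset\log Z_\lambda(K,C),
\end{equation}
and Theorem~\ref{PL} yields, as in \cite{Sar15}, that
\begin{equation}
\label{cornerBM}
V(Z_\lambda(K,C))\geq V(K)^{1-\lambda}V(C)^\lambda.
\end{equation}

Let $\ell_M$ be the support function of $\log M$. (Up to sign, this is the entropy of a convex corner studied in \cite{CKLMS}.) It is finite on $\R^n_{\geq0}$ and infinite elsewhere. Hence, with $\Delta={\rm conv}\{e_1,\ldots,e_n\}$, convex corners $M$ and $N$ satisfy
\begin{equation}
\label{inclusion}
M\subset N\mbox{ \ if and only if \ }\ell_M\leq\ell_N\mbox{ on }\Delta.
\end{equation}
Moreover, if $\Phi={\rm diag}(e^{w_1},\ldots,e^{w_n})$ and $\delta\in\R$, then
\begin{equation}
\label{shift}
\ell_{e^\delta\Phi M}(\xi)=\ell_M(\xi)+\langle\xi,w\rangle+\delta\mbox{ \ for $\xi\in\Delta$}.
\end{equation}

\begin{prop}
\label{diagonal}
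Let $\varepsilon>0$ and $4n^2\varepsilon^{\frac1{n+1}}\leq\delta\leq1$. If $K$ and $C$ are convex corners of volume one, and $Z=Z_{1/2}(K,C)$ has volume at most $1+\varepsilon$, then there is a positive definite diagonal matrix $\Phi$ such that
$$
e^{-\delta}\Phi K\subset C\subset e^\delta\Phi K\mbox{ \ and \ }Z\subset e^\delta\Phi^{\frac12}K.
$$
\end{prop}
\proof Put $a_M=\int_M(\log x_1,\ldots,\log x_n)\,dx$ for $M=K,C$, and let
$$
w=a_C-a_K\mbox{ \ and \ }\Phi={\rm diag}(e^{w_1},\ldots,e^{w_n}).
$$
Fix $\xi\in\Delta$, and abbreviate $\ell_M(\xi)$ to $\ell_M$. By \eqref{inclusion} and \eqref{shift}, it is enough to show that
\begin{equation}
\label{goal}
|\ell_C-\ell_K-\langle\xi,w\rangle|\leq\delta\mbox{ \ and \ }\ell_Z\leq t_0+\frac\delta2,
\mbox{ \ where }t_0=\frac{\ell_K+\ell_C}2.
\end{equation}

\noindent{\bf Step 1} {\it Marginals.}
Write $x^\xi=\prod_ix_i^{\xi_i}$, with $0^0=1$. For $M=K,C,Z$, the image of Lebesgue measure on $M$ under $x\mapsto\log x^\xi$ has the density
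$$
f_M(t)=\frac1{\|\xi\|}\int_{\{z\in\log M:\,\langle\xi,z\rangle=t\}}e^{z_1+\ldots+z_n}\,d\mathcal{H}^{n-1}(z).
$$
Applying Theorem~\ref{PL} on parallel hyperplanes, we see that $f_M$ is log-concave and, by \eqref{holder}, that
\begin{equation}
\label{marginal}
f_Z\left(\frac{t+t'}2\right)\geq\sqrt{f_K(t)f_C(t')}.
\end{equation}
The function $f_M$ vanishes on $(\ell_M,\infty)$. It is positive, and therefore continuous, on $(-\infty,\ell_M)$. Let
$$
F_M(r)=V(\{x\in M:\,x^\xi\geq r\})=\int_{\log r}^\infty f_M.
$$
Since $x^\xi$ is concave on $\R^n_{\geq0}$, the Brunn-Minkowski inequality shows that
\begin{equation}
\label{concave}
F_M^{1/n}\mbox{ is concave on $[0,e^{\ell_M}]$, with $F_M(0)=V(M)$.}
\end{equation}

\noindent{\bf Step 2} {\it Transport.}
For $M=K,C$ and $s\in(0,1)$, define $t_M(s)$ by $\int_{t_M(s)}^\infty f_M=s$. Then $t_M$ is a decreasing $C^1$ bijection from $(0,1)$ onto $(-\infty,\ell_M)$. Set
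$$
p=-t_K'=\frac1{f_K(t_K)},\qquad q=-t_C'=\frac1{f_C(t_C)},\qquad\varrho=\frac{|p-q|}{p+q}<1.
$$
The substitution $t=\frac12(t_K(s)+t_C(s))$ and \eqref{marginal} give
$$
\int_{-\infty}^{t_0}f_Z\geq\int_0^1\frac{p+q}{2\sqrt{pq}}=\int_0^1\frac1{\sqrt{1-\varrho^2}}\geq1+\frac12\int_0^1\varrho^2.
$$
As the total integral of $f_Z$ is $V(Z)\leq1+\varepsilon$, we conclude that
\begin{equation}
\label{deficit}
\frac12\int_0^1\varrho^2+F_Z(e^{t_0})\leq\varepsilon.
\end{equation}

\noindent{\bf Step 3} {\it The first estimate in \eqref{goal}.}
We have $\int_0^1t_K=\int_\R tf_K(t)\,dt=\langle\xi,a_K\rangle$ and $t_K(s)=\ell_K-\int_0^sp$. Thus
$$
\ell_K-\langle\xi,a_K\rangle=\int_0^1(1-s)p(s)\,ds.
$$
At $r=e^{t_K(s)}$, we have $F_K(r)=s$ and $rF_K'(r)=-1/p(s)$. By \eqref{concave}, the tangent to $F_K^{1/n}$ at $r$ takes a value of at least $1$ at zero, that is,
$$
s^{\frac1n}+\frac{s^{\frac1n-1}}{n\,p(s)}\geq1.
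$$
Hence $(1-s)p(s)\leq n(1-s^{\frac1n})p(s)\leq s^{\frac1n-1}$. The same statements hold for $C$ and $q$. Using H\"older's inequality, then $\varrho^{n+1}\leq\varrho^2$ and \eqref{deficit}, we obtain
\begin{align*}
|\ell_C-\ell_K-\langle\xi,w\rangle|&\leq\int_0^1(1-s)|p-q|\,ds\leq2\int_0^1\varrho(s)\,s^{\frac1n-1}\,ds\\
&\leq2\left(\int_0^1\varrho^{n+1}\right)^{\frac1{n+1}}\left(\int_0^1s^{\frac1{n^2}-1}\,ds\right)^{\frac n{n+1}}\leq2n^2(2\varepsilon)^{\frac1{n+1}}\leq\delta.
\end{align*}

\noindent{\bf Step 4} {\it The second estimate in \eqref{goal}.}
Note that $t_0\leq\ell_Z$ by \eqref{holder}, and $V(Z)\geq1$ by \eqref{cornerBM}. So \eqref{concave} and \eqref{deficit} give
$$
1-e^{t_0-\ell_Z}\leq F_Z(e^{t_0})^{\frac1n}\leq\varepsilon^{\frac1n}\leq\frac\delta4,
$$
and therefore $\ell_Z-t_0\leq-\log(1-\frac\delta4)\leq\frac\delta2$.
\proofbox

\section{Diagonal images of convex corners}
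\label{secsplit}

The next statement is a quantitative form of Saroglou's \cite[Lemma~5.1]{Sar15}. It takes the place of \cite[Proposition~4.1]{BoD24}.

\begin{prop}
\label{split}
Let $0<\eta\leq\frac14$, $\delta=\eta^3/64$ and $\Phi={\rm diag}(e^{w_1},\ldots,e^{w_n})$. Let $J_1,\ldots,J_m$ be a partition of $\{1,\ldots,n\}$ such that $|w_i-w_j|\geq\eta$ whenever $i$ and $j$ lie in different parts. If the convex corners $K$ and $C$ satisfy
$e^{-\delta}\Phi K\subset C$ and $Z_{1/2}(K,C)\subset e^\delta\Phi^{\frac12}K$, then
$$
(1-\eta)\bigoplus_{k=1}^m(K\cap L_{J_k})\subset K.
$$
\end{prop}
\proof Otherwise there is an $x\in\bigoplus_k(K\cap L_{J_k})$ for which the largest $t$ with $tx\in K$ satisfies $0<t<1-\eta$. Put $y=\Phi^{\frac12}x$, and take any $u\geq o$ with $\langle y,u\rangle=1$. Let $\mu_i=y_iu_i$, so that $\mu_i\geq0$ and $\sum_i\mu_i=1$, and let $\gamma=\sqrt{h_K(u)h_{\Phi K}(u)}$.

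Whenever a point $z=r\sum_{i\in I}x_ie_i$ lies in $K$, we have
\begin{equation}
\label{cosh}
\gamma^2\geq\langle z,u\rangle\langle\Phi z,u\rangle=r^2\sum_{i,j\in I}\mu_i\mu_j\cosh\frac{w_i-w_j}2.
\end{equation}
The choice $I=J_k$, $r=1$ shows that $\sum_{i\in J_k}\mu_i\leq\gamma$ for every $k$. Consequently, the pairs $(i,j)$ lying in different parts have total weight
$$
\sum\mu_i\mu_j=1-\sum_{k=1}^m\Big(\sum_{i\in J_k}\mu_i\Big)^2\geq1-\gamma.
$$
For such pairs, the hyperbolic cosine in \eqref{cosh} is at least $1+\eta^2/8$. The choice $I=\{1,\ldots,n\}$, $r=t$ now gives
$$
\gamma^2\geq t^2\left(1+\frac{\eta^2}8(1-\gamma)\right).
$$
If $\gamma\leq1-\frac\eta2$, it follows that $\gamma^2\geq(1+4\delta)t^2$. If $\gamma>1-\frac\eta2$, then $\gamma>(1+\frac\eta2)t$, and the same bound holds.

Since $e^{-\delta}\Phi K\subset C$, homogeneity yields
$$
h_K(u)h_C(u)\geq e^{-\delta}(1+4\delta)\,t^2\langle y,u\rangle^2\mbox{ \ for all $u\geq o$}.
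$$
This says that $\sqrt{e^{-\delta}(1+4\delta)}\,ty$ belongs to $Z_{1/2}(K,C)\subset e^\delta\Phi^{\frac12}K$. Hence $\sqrt{e^{-3\delta}(1+4\delta)}\,tx\in K$. But $e^{-3\delta}(1+4\delta)\geq(1-3\delta)(1+4\delta)>1$ because $0<\delta<\frac1{12}$, contradicting the maximality of $t$.
\proofbox

\section{Proof of Theorem~\ref{corner}}
\label{secproofuncond}

After dilating $K$ and $C$, we may assume that $V(K)=V(C)=1$. Note that $\varepsilon<\tau$ because $\eta\leq\frac14$.

Let $Z=Z_{1/2}(K,C)$. If $\lambda<\frac12$, then $Z_{2\lambda}(K,Z)\subset Z_\lambda(K,C)$, since $h_Z\leq\sqrt{h_Kh_C}$ on $\R^n_{\geq0}$. Thus $V(Z)^{2\lambda}\leq1+\varepsilon$ by \eqref{cornerBM}. The case $\lambda>\frac12$ is symmetric, so in all cases
$$
V(Z)\leq(1+\varepsilon)^{\frac1{2\tau}}\leq1+\frac\varepsilon\tau.
$$
We apply Proposition~\ref{diagonal} with $\varepsilon/\tau$ in place of $\varepsilon$ and with
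$\delta=\eta^3/64=8n^3(\varepsilon/\tau)^{\frac1{n+1}}$, and obtain $\Phi={\rm diag}(e^{w_1},\ldots,e^{w_n})$.

List the $w_i$ in increasing order, and cut the list wherever two consecutive terms differ by at least $\eta$. For the resulting partition $J_1,\ldots,J_m$, let $P=\bigoplus_k(K\cap L_{J_k})$. Proposition~\ref{split} gives $(1-\eta)P\subset K$, and $K\subset P$ holds for every convex corner. This proves \eqref{cornerK}.

Next, let $\beta_k=\min_{i\in J_k}e^{w_i}$ and $Q=\bigoplus_k\beta_k(K\cap L_{J_k})$. For $i\in J_k$ we have $\beta_k\leq e^{w_i}\leq e^{(n-1)\eta}\beta_k$. As $P$ is a convex corner, this implies $Q\subset\Phi P\subset e^{(n-1)\eta}Q$. Therefore
$$
e^{-\delta}(1-\eta)Q\subset e^{-\delta}\Phi K\subset C\subset e^\delta\Phi K\subset e^{\delta+(n-1)\eta}Q.
$$
Since $e^{2\delta}/(1-\eta)\leq e^{2\eta}$, we obtain \eqref{cornerC} with $\theta_k=e^{-\delta}(1-\eta)\beta_k$.
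\proofbox

\section{Reflection groups and Weyl chambers}
\label{secgroups}

We first pass to a finite group, following Barthe, Fradelizi \cite{BaF13}. The tool is the theorem of Eaton, Perlman \cite{EaP77}: if the closure of a group generated by orthogonal reflections of a Euclidean space $E$ is infinite and acts irreducibly, then it is the full orthogonal group $O(E)$.

\begin{lemma}
\label{finite}
For independent orthogonal reflections $A_1,\ldots,A_n$ of $\R^n$, there are a decomposition $\R^n=E_1\oplus\ldots\oplus E_d$ into subspaces invariant under all $A_i$, and a finite group $G$ generated by orthogonal reflections, such that
\begin{description}
\item[(i)] $o$ is the only fixed point of $G$;
\item[(ii)] every closed set invariant under all $A_i$ is $G$-invariant;
\item[(iii)] every $G$-invariant linear subspace is a sum of some of the $E_l$.
\end{description}
\end{lemma}
\proof A linear subspace $L$ is invariant under an orthogonal reflection if and only if the normal of the reflection lies in $L\cup L^\bot$. Decompose $\R^n$ orthogonally into minimal non-zero subspaces $E_1,\ldots,E_d$ invariant under all $A_i$. The normal of each $A_i$ then lies in some $E_l$, and the normals lying in $E_l$ span $E_l$. The closed group generated by the corresponding reflections acts irreducibly on $E_l$ and trivially on $E_l^\bot$. If this group is finite, call it $G_l$. If not, it is $O(E_l)$, and we let $G_l$ be the symmetry group of a cube in $E_l$ centered at $o$, which is also irreducible and generated by reflections.

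The group $G=G_1\times\ldots\times G_d$ satisfies (i) and (ii). It is generated by reflections whose normals span $\R^n$ and lie in $E_1\cup\ldots\cup E_d$. A $G$-invariant subspace $L$ is spanned by some of these normals, so it is the sum of the subspaces $L\cap E_l$. Each of those is $\{o\}$ or $E_l$ by irreducibility, which proves (iii).
\proofbox

We recall the following facts about $G$ from Humphreys \cite[Chapters~1--2]{Hum90}. There is a basis $\alpha_1,\ldots,\alpha_n$ of $\R^n$ consisting of unit vectors, the simple roots, such that the reflections $\sigma_i$ through $\alpha_i^\bot$ generate $G$. For $i\neq j$, we have $\langle\alpha_i,\alpha_j\rangle=-\cos(\pi/m_{ij})$ with an integer $m_{ij}\geq2$, so
\begin{equation}
\label{angles}
\langle\alpha_i,\alpha_j\rangle=0\mbox{ \ or \ }\langle\alpha_i,\alpha_j\rangle\leq-\frac12.
\end{equation}
Let $W=\{x:\,\langle x,\alpha_i\rangle\geq0\;\forall i\}$ be the Weyl chamber. The cones $gW$, $g\in G$, cover $\R^n$ and have disjoint interiors. If $u\in W$ and $g\in G$, then $u-gu$ is a non-negative combination of the $\alpha_i$.

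The last fact has two consequences. First,
\begin{equation}
\label{dominant}
\langle x,gu\rangle\leq\langle x,u\rangle\mbox{ \ for $x,u\in W$ and $g\in G$}.
\end{equation}
Secondly, since $\sum_{g\in G}gu=o$, averaging over $G$ shows that every $u\in W$ can be written as $u=\sum_i\bar u_i\alpha_i$ with $\bar u=(\bar u_1,\ldots,\bar u_n)\geq o$.

Define $Tx=(\langle x,\alpha_1\rangle,\ldots,\langle x,\alpha_n\rangle)$, so that $TW=\R^n_{\geq0}$ and $\langle x,u\rangle=\langle Tx,\bar u\rangle$. For a $G$-invariant convex body $M$, let $M_+=T(M\cap W)$. Then
\begin{equation}
\label{volume}
V(M_+)=\frac{|\det T|}{|G|}\,V(M).
\end{equation}
Parts (i) and (ii) of the next lemma are the transfer principle of \cite{BoK22,BoD24}.

\begin{lemma}
\label{chamber}
Let $K$ and $C$ be $G$-invariant convex bodies, and let $\lambda\in(0,1)$.
\begin{description}
\item[(i)] $K_+$ and $C_+$ are convex corners.
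\item[(ii)] $Z_\lambda(K_+,C_+)\subset((1-\lambda)\cdot K+_0\lambda\cdot C)_+$.
\item[(iii)] If $i\neq j$, $\langle\alpha_i,\alpha_j\rangle\neq0$ and $s(e_i+e_j)\in K_+$, then $\frac32se_i\in K_+$.
\end{description}
\end{lemma}
\proof Let $h$ be one of the $G$-invariant functions $h_K$, $h_C$ and $h_K^{1-\lambda}h_C^\lambda$. By \eqref{dominant}, a point $x\in W$ satisfies $\langle x,u\rangle\leq h(u)$ for all $u\in\R^n$ if and only if
$$
\langle Tx,\bar u\rangle\leq h(u)\mbox{ \ for all $u\in W$}.
$$
Here $\bar u\geq o$, so this condition survives decreasing the coordinates of $Tx$. That proves (i). It also proves (ii), because $h_{K_+}(\bar u)\leq h_K(u)$ and $h_{C_+}(\bar u)\leq h_C(u)$.

For (iii), let $x\in K$ satisfy $Tx=s(e_i+e_j)$. Then $K$ contains $y=\frac12(x+\sigma_jx)=x-s\alpha_j$. The $j$th coordinate of $Ty$ is zero. By \eqref{angles}, the $i$th is at least $\frac32s$, and the others are non-negative. Hence $Ty\in K_+$, and (i) applies.
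\proofbox

\section{Proof of Theorem~\ref{main}}
\label{secmain}

By John's theorem (see \cite{Sch14}), a convex body $M$ contains a unique ellipsoid $\mathcal{E}$ of maximal volume, and $M\subset n\mathcal{E}$ if $\mathcal{E}$ is centered at $o$. For $M=K,C$, uniqueness makes $\mathcal{E}$ invariant under all $A_i$, so it is centered at $o$. The theorem is unaffected by invertible linear maps. We may therefore assume that the ellipsoid of $K$ is a ball, and then the $A_i$ are orthogonal. We use the notation of Section~\ref{secgroups}, and put $\eta=8n(\varepsilon/\tau)^{\frac1{3n+3}}$.\\

\noindent{\bf Case 1: $n\eta\leq\frac14$.}
By \eqref{volume} and Lemma~\ref{chamber} (i) and (ii), Theorem~\ref{corner} applies to $K_+$ and $C_+$. Let $J_1,\ldots,J_m$ and $\theta_1,\ldots,\theta_m$ be the partition and the numbers that it provides.

We claim that $\langle\alpha_i,\alpha_j\rangle=0$ whenever $i$ and $j$ lie in different parts. Let $s_i=\max\{s:\,se_i\in K_+\}>0$, define $s_j$ likewise, and assume by symmetry that $s_i\leq s_j$. Then $(1-\eta)s_i(e_i+e_j)\in K_+$ by \eqref{cornerK}. If the claim failed, Lemma~\ref{chamber} (iii) would give $\frac32(1-\eta)s_ie_i\in K_+$. This is impossible, as $\frac32(1-\eta)>1$.

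By the claim, the subspaces $\Lambda_k={\rm lin}\{\alpha_i:\,i\in J_k\}$ are mutually orthogonal, and so $T\Lambda_k=L_{J_k}$. They are invariant under every $\sigma_i$, hence under $G$, and hence under every $A_i$ by Lemma~\ref{finite} (iii). For any $b_1,\ldots,b_m>0$, we have
$$
\Big(\bigoplus_kb_k(K\cap\Lambda_k)\Big)_+=\bigoplus_kb_k(K_+\cap L_{J_k}).
$$
An inclusion between $G$-invariant sets holds as soon as it holds in $W$. Thus \eqref{cornerK} and \eqref{cornerC} become
\begin{eqnarray*}
(1-\eta)\bigoplus_k(K\cap\Lambda_k)\subset&K&\subset\bigoplus_k(K\cap\Lambda_k),\\
\bigoplus_k\theta_k(K\cap\Lambda_k)\subset&C&\subset e^{2n\eta}\bigoplus_k\theta_k(K\cap\Lambda_k).
\end{eqnarray*}
In the present case $\varepsilon<\tau$, and $(1-\eta)^{-1}\leq e^{2n\eta}\leq1+4n\eta\leq1+\omega$. The theorem follows with $K_k=(1-\eta)(K\cap\Lambda_k)$ and with $\theta_k/(1-\eta)$ in place of $\theta_k$.\\

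\noindent{\bf Case 2: $n\eta>\frac14$.}
Now $\omega\geq n^2$. For $M=K,C$, write the John ellipsoid as $\mathcal{E}=\{x:\,\langle Sx,x\rangle\leq1\}$ with $S$ positive definite. As $S$ commutes with $G$, its eigenspaces are $G$-invariant. By Lemma~\ref{finite} (iii), $S$ acts as a scalar on each $E_l$, so $B_l=\mathcal{E}\cap E_l$ is a Euclidean ball in $E_l$, and
$$
\frac1{\sqrt n}\bigoplus_{l=1}^dB_l\subset\mathcal{E}\subset M\subset n\mathcal{E}\subset n\bigoplus_{l=1}^dB_l.
$$
The balls obtained for $K$ and for $C$ are invariant under all $A_i$ and are dilates of each other. Since $n^{3/2}\leq1+\omega$, the sets $B_l/\sqrt n$ serve as the summands.
\proofbox

\section{Proof of Theorem~\ref{mainM}}
\label{secmainM}

The hypothesis is unchanged by dilating either body, so let $V(K)=V(C)=1$. Put $M_\lambda=(1-\lambda)\cdot K+_0\lambda\cdot C$. Since $h_{M_\lambda}\leq h_K^{1-\lambda}h_C^\lambda$, Minkowski's inequality \eqref{Mink} gives
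$$
V(M_\lambda)^{\frac1n}\leq\int_{S^{n-1}}\left(\frac{h_C}{h_K}\right)^\lambda dV_K\leq1+\lambda\varepsilon+O(\lambda^2)\mbox{ \ as $\lambda\to0^+$}.
$$
Hence $V(M_\lambda)\leq1+2n\lambda\varepsilon$ for some small $\lambda\in(0,\frac12]$. It remains to apply Theorem~\ref{main} with $\tau=\lambda$ and with $2n\lambda\varepsilon$ in place of $\varepsilon$, noting that $(2n)^{\frac1{3n+3}}\leq2$.
\proofbox

\end{document}
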